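\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\tilde X}
\newcommand{\tZ}{\tilde Z}
\newcommand{\cl}{\chi_{\leftarrow}}
\newcommand{\crr}{\chi_{\rightarrow}}
\newcommand{\cu}{\chi_{\uparrow}}
\newcommand{\cd}{\chi_{\downarrow}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On Topological Stabilizer Codes without Translation Invariance}
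\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, without assuming periodicity, which topological Pauli stabilizer codes of
prime qudit dimension on $\Zb^2$ can be turned into a stack of toric codes by a Clifford
circuit of finite depth. This is possible if and only if one integer, the anyon rank, takes
the same value on the code and on all its limit codes. As an application, the classification
of Bomb\'in and Haah extends from periodic codes to all repetitive codes.
\end{abstract}

\section{Introduction}
Is every two-dimensional topological stabilizer code a stack of toric codes? For translation
invariant codes the answer is known. Bomb\'in, Duclos-Cianci and Poulin \cite{Bo,BDP} treated
non-chiral codes on qubits, and Haah \cite{Ha} proved the statement for all prime qudit
dimensions, with no assumption on chirality. These papers and the later work \cite{RY1,RY2}
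depend on periodicity throughout. The general theory of Kim and Ranard \cite{KR} assumes a
gappable boundary and exact entropy identities, and stabilizer states can violate the latter
\cite{ZH}. To our knowledge the question has remained open for non-periodic codes.

Fix a prime $p$ and put $\Fb:=\Fb_p$.A \emph{located set} is a set whose elements have positions in $\Zb^2$, with a
uniformly bounded number at each site. Vectors and matrices over $\Fb$ are indexed by located
sets, and supports are regarded as subsets of $\Zb^2$. A vector is \emph{finite} if its
support is. For $U\subset\Zb^2$ let $U^r$ be its closed $r$-neighbourhood in the maximum norm,
and let $\chi_U$ be the multiplication by its characteristic function. A \emph{band operator}
of width $w$ is a matrix whose entries vanish between positions at distance greater than $w$.

A located set $I$ of qudits has the Pauli space $P=(\Fb^2)^I$, with standard vectors
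$X_i,Z_i$ and the alternating form given by $\omega(X_i,Z_j)=\delta_{ij}$,
$\omega(X_i,X_j)=\omega(Z_i,Z_j)=0$. We write $\omega(x,y)=\sum_z\omega(x_z,y_z)$ whenever only
finitely many sites $z$ contribute. A \emph{presentation} is a band operator
$\sigma:\Fb^J\to P$ whose columns $s_j$, the \emph{generators}, are mutually orthogonal. Its
\emph{code} is the space $S$ of finite combinations of generators,\footnote{Phases can be ignored.
Two stabilizer groups with the same $S$ are conjugate under a product of one-qudit Pauli operators,
and every symplectic map on finitely many qudits comes from a Clifford unitary.} and the
\emph{syndrome} of $x\in P$ is $\eps x:=(\omega(s_j,x))_j$. The code is \emph{topological} if it has a
presentation with the following property:
\begin{equation}\label{ETO}
\parbox{.85\textwidth}{for every $\ell$ there is an $\ell'$ such that every $x\in\ker\eps$ supported in
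a box $\{z\}^\ell$ is of the form $\sigma g$ with $g$ supported in $\{z\}^{\ell'}$.}
\end{equation}
From now on all codes are topological, all presentations satisfy \eqref{ETO}, and $w\geq1$
is a bound for the width of $\sigma$. For a periodic code, \eqref{ETO} just says that the finite vectors in
$\ker\eps$ belong to $S$, which is the hypothesis of \cite{Ha}. In general it is a weak form of the
local topological order condition of \cite{BHM}.

Codes are compared by means of two operations:
\begin{itemize}
\item One may adjoin \emph{ancillas}, that is, a located set of new qudits with generators $Z_i$.
\item One may apply a \emph{circuit}, that is, a finite product of layers. A layer partitions the qudits into
blocks of uniformly bounded diameter and acts by a symplectic map on each block.
\end{itemize}
We write $S\sim S'$ if, after adjoining ancillas to both codes, a circuit maps one onto the other.
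A code is \emph{trivial} if it is equivalent to the code without qudits.
The \emph{toric code} $\TC_L$ \cite{Ki} has a qudit on each edge of the square lattice $L\Zb^2$ and the
generators $Z(\partial f)$ and $X(\partial^Tv)$, where $f$ runs through the faces, $v$ through the
vertices, $\partial$ is the cellular boundary map, and $Z(c):=\sum c_eZ_e$, $X(c):=\sum c_eX_e$.
Cells are located at their lower left corners, and $\TC:=\TC_1$.

For arbitrary codes the answer to our question is negative, since a code may look different in
different parts of the plane (Example \ref{EHalf}). We show that this is the only obstruction, and that
one integer detects it. Every code has an \emph{anyon rank} $\nu(S)$, and
\emph{$S$ is equivalent to a direct sum of toric codes if and only if all limits of its translates have
the same anyon rank as $S$} (Theorem \ref{TMain}). This condition holds automatically for repetitive
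codes, so the answer is positive for all of them, periodic or not (Corollary \ref{CRep}).

The guiding idea comes from Seidel's proof \cite{Se} that semi-Fredholm band-dominated operators over $\Zb$ with
finite-dimensional fibres are Fredholm. Such an operator couples the two sides of a cut essentially through a space of bounded
dimension, so the Fredholm alternative and a count of dimensions rule out an imbalance which can occur over $\Zb^2$.
We apply this reasoning over $\Fb$ to the band operator that a code induces on a line. There the imbalance to be ruled out
is chirality. As in \cite{Se}, a passage to limit operators then gives the final criterion.

\medskip

Section \ref{SForms} introduces the anyon rank, and Section \ref{SCirc} constructs the circuits that we need.
The argument with the cut is in Section \ref{SBoson}. Section \ref{SLimit} treats limit codes and codes without anyons,
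and Section \ref{SMain} contains the classification.

\section{Quadratic spaces and the anyon rank}\label{SForms}

\subparagraph{Duality}
The space of all vectors is the algebraic dual of the space of finite vectors, under the pairing
$\langle g,h\rangle=\sum g_jh_j$. So the Fredholm alternative holds for every band operator $A$ in the following two forms:
\begin{align}
&y\in\im A\ \text{ iff }\ y\text{ annihilates the finite vectors in }\ker A^T;\label{EAlt1}\\
&\text{a finite $y$ is the image of a finite vector}\ \text{ iff }\ y\text{ annihilates }\ker A^T.\label{EAlt2}
\end{align}
The operators $\sigma$ and $\eps$ are transposes in the sense that $\langle g,\eps x\rangle=\omega(\sigma g,x)$
if $g$ or $x$ is finite. The finite vectors in $\ker\eps$ form $S$, so \eqref{EAlt1} gives $\im\sigma=\ker\eps$.

Call two vectors \emph{transversal} if any bounded neighbourhoods of their supports have finite intersection.
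All sums in $\langle g,\eps x\rangle=\omega(\sigma g,x)$ are still finite for transversal $g,x$. Hence
\begin{equation}\label{ETrans}
\omega(\sigma g,x)=0\quad\text{if $x\in\ker\eps$ and $g$ are transversal.}
\end{equation}
Similarly, a band operator which preserves $\omega$ on finite vectors preserves it on transversal pairs.

\subparagraph{Split quadratic spaces}
Let $q$ be a quadratic form on a vector space $U$, with polar form $b(u,v)=q(u+v)-q(u)-q(v)$. We always assume that
$\rk U:=\dim U/U^\perp$ is finite. Then $V^{\perp\perp}=V+U^\perp$ for all subspaces $V$, and
$(V\cap W)^\perp=V^\perp+W^\perp$ if $W\supset U^\perp$.
A subspace is \emph{null} if $q$ vanishes on it. The space $U$ is \emph{split} if it has a null subspace $\Lambda$
with $\Lambda^\perp=\Lambda+U^\perp$. Equivalently, it has a null subspace of dimension $\frac12\rk U$ which meets
$U^\perp$ trivially.

Two spaces are \emph{similar} if there are linear maps in both directions which preserve
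the quadratic forms. Similar spaces have the same rank, and if one is split then so is the other. For instance, $U$ and
$V$ are similar if $U=V+N$ with a null subspace $N\subset U^\perp$.

\begin{prop}\label{PWitt}
If $U$ is split and $W=I_1+I_2$ is a sum of two null subspaces, then $W^\perp$ is split.
\end{prop}
\begin{proof}
Let $\Lambda$ be as in the definition. The spaces $I:=I_1+(I_2\cap I_1^\perp)$ and $\Lambda':=(\Lambda\cap I^\perp)+I$ are
null, and $\Lambda'^\perp=(\Lambda+I+U^\perp)\cap I^\perp=\Lambda'+U^\perp$. Put $\Lambda'':=\Lambda'\cap W^\perp$. Then
$\Lambda''^\perp=\Lambda'+I_2+U^\perp$. If $\lambda+i\in W^\perp$ with $\lambda\in\Lambda'$ and $i\in I_2$, then
$i\perp I_1$, so $i\in\Lambda'$ and $\lambda+i\in\Lambda''$. Thus $\Lambda''^\perp\cap W^\perp=\Lambda''+U^\perp$.
\end{proof}

\subparagraph{Relations and their spin}
The elements of $\Rc:=\ker\sigma$, finite or not, are the \emph{relations} of the code. Let $\cu,\cd,\crr,\cl$ denote the multiplications
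by the characteristic functions of the half-planes $z_2\geq0$, $z_2<0$, $z_1\geq0$, $z_1<0$. Let
$Q_1,\dots,Q_4$ be the four quadrants which they determine, in the usual order. For $g\in\Rc$ put
$x_i:=\sigma\chi_{Q_i}g$, so that $x_1+\dots+x_4=0$. At a site outside $N:=\{0\}^w$, either all $x_i$
vanish, or two adjacent ones are opposite and the others vanish. So only the sites in $N$ contribute to
$\omega(x_i,x_j)$.

\begin{defn}
The \emph{spin} of $g\in\Rc$ is $q(g):=\omega(x_1,x_2)$. The \emph{anyon rank} $\nu(S)$ is the rank of the quadratic
space $(\Rc,q)$, whose polar form is denoted by $b$.
\end{defn}
This is a version of the Levin--Wen formula for the statistics of anyons \cite{LW}, which is also used in \cite{Ha}.
Note that $q(g)$ only depends on $\sigma$ and $g$ in the box $\{0\}^{2w}$.

\begin{prop}\label{PSpin}
\begin{enumerate}
\item For $g,g'\in\Rc$ we have
\begin{equation}\label{ECross}
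b(g,g')=\omega(\sigma\cu g,\ \sigma\cl g').
\end{equation}
In particular $\nu(S)\leq2m(2w+1)^2$ if there are at most $m$ qudits per site.
\item Let $\sigma,\sigma'$ be presentations, and let $\alpha,\tau$ be band operators such that $\alpha$ preserves $\omega$ and
$\alpha\sigma=\sigma'\tau$. Then $q'(\tau g)=q(g)$ for all $g\in\Rc$.
\item The form $q$ does not change if the quadrants are centred at another point. Equivalent codes have similar
spaces of relations, whichever presentations are used.
\end{enumerate}
\end{prop}
\begin{proof}
At every site we have
\[\omega(x_1+x_2,x_2'+x_3')=\omega(x_1,x_2')+\omega(x_1',x_2)+\omega(x_1,x_3')-\omega(x_2,x_4').\]
By \eqref{ETrans} each of the last two terms has sum zero, which proves \eqref{ECross}. The supports of the two vectors in
\eqref{ECross} meet only in $N$, which gives the bound.

For the second claim let $\gamma_1,\gamma_2,\gamma_3$ be the rays from $0$ to the east, north and west, with indices
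taken modulo $3$. ``Near'' means ``within bounded distance of''. The vector $x_1$ is supported near $\gamma_1\cup\gamma_2$, the
vector $x_2$ near $\gamma_2\cup\gamma_3$, and their sum near $\gamma_1\cup\gamma_3$. So $x_1=t_1-t_2$ and $x_2=t_2-t_3$ with
$t_i$ supported near $\gamma_i$. For any such decomposition, an expansion at each site gives
$q(g)=\sum_i\omega(t_i,t_{i+1})$. The vectors $h_i:=(\chi_{Q_i}\tau-\tau\chi_{Q_i})g$, $i=1,2$, have the same support
properties, so $h_i=k_i-k_{i+1}$ with $k_i$ supported near $\gamma_i$. Since $\sigma'\chi_{Q_i}\tau g=\alpha x_i+\sigma'h_i$, we can
compute $q'(\tau g)$ from $t_i':=\alpha t_i+\sigma'k_i$. This gives
\[q'(\tau g)=q(g)+\sum_i\omega\big(\sigma'k_i,\alpha(t_{i+1}-t_{i-1})\big)+\sum_i\omega(\sigma'k_i,\sigma'k_{i+1}),\]
and the terms of both sums vanish by \eqref{ETrans}.

For the third claim, first apply the second to the identity maps between a presentation and a translate of it. Next, ancillas add no
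relations. If a circuit $\alpha$ maps $S$ onto $S'$, then \eqref{ETO} provides a band operator $\tau$ with $\alpha\sigma=\sigma'\tau$,
and the same holds for $\alpha^{-1}$.
\end{proof}

The relations of a direct sum of codes form the orthogonal sum of the spaces of relations. The relations of $\TC_L$ are
spanned by the sum of all face generators and the sum of all vertex generators. Both have spin zero, and $b=\pm1$ on this pair. Thus $\nu(\TC_L)=2$.

\section{Some auxiliary results on circuits}\label{SCirc}
A \emph{local symplectic system} is a family $(\tX_i,\tZ_i)$, indexed by a located set, which has the same values of $\omega$ as the
standard vectors and whose members are supported within a uniformly bounded distance of their positions.
It is a \emph{local symplectic basis} of its span. The operator
\begin{equation}\label{EProj}
Ex:=\sum_i\big(\omega(x,\tZ_i)\tX_i-\omega(x,\tX_i)\tZ_i\big)
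\end{equation}
is a band operator. On finite vectors it is the orthogonal projection onto the span of the system.

Such a system can be \emph{swapped out} (cf.\ \cite{ANW}). Adjoin an ancilla for each $i$, and consider the symplectic map which
exchanges $(\tX_i,\tZ_i)$ with the standard pair of this ancilla and fixes all vectors orthogonal to both pairs. These maps commute and
act on uniformly bounded blocks. They can therefore be grouped into finitely many layers, and their product is a circuit.

The next result adapts the argument of Freedman and Hastings \cite{FH} for two-dimensional quantum cellular automata.

\begin{prop}\label{PQCA}
Suppose that the space of finite vectors in $P$ has a local symplectic basis $(\tX_i,\tZ_i)$ with $S=\spn\{\tZ_i\}$. Then $S$ is trivial.
\end{prop}
\begin{proof}
All vectors in this proof are finite, and $P_U$ denotes the space of those supported in $U$. Let $d\geq1$ bound the distances in the
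definition. For $a\in4d\Zb$ let $E_a$ be the part of the sum \eqref{EProj} with positions in $z_1<a$, and let
$\Sigma_a:=\{a-d\leq z_1<a+d\}$. The projection $E_a$ has width $2d$. It is the identity to the left of $\Sigma_a$ and zero to the right of
$\Sigma_a$. Hence $P_{\Sigma_a}$ is the orthogonal sum of $B_a^-:=E_aP_{\Sigma_a}$ and $B_a^+:=(1-E_a)P_{\Sigma_a}$.

We claim that $B:=B_a^\pm$ has a local symplectic basis, with bounds independent of $a$. Let $E$ be the projection onto $B$ in $P_{\Sigma_a}$, and put
\[C_k:=\Sigma_a\cap\{20dk\leq z_2<20dk+5d\},\qquad V_k:=EP_{C_k}.\]
We have $\omega(v,Ey)=\omega(v,y)$ for $v\in B$. So we can choose standard vectors $y$ in $C_k^{2d}\cap\Sigma_a$ such that the functionals
$\omega(\cdot,Ey)$ form a basis of the dual of $V_k\cap V_k^\perp$. Together with $V_k$, these $Ey$ span a nondegenerate space
$N_k\subset B$. The $N_k$ have disjoint supports. A vector $x\in B$ is orthogonal to all $N_k$ iff it vanishes on all $C_k$ and is
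orthogonal to the chosen $y$. In this case its pieces between consecutive sets $C_k$ satisfy the same conditions. They also belong to
$B$, because their images under $E-1$ have disjoint supports and sum zero. Thus $B$ is an orthogonal sum of nondegenerate spaces with
uniformly bounded supports, and the claim follows.

Swap out the bases of all $B_a^\pm$. The pairs $(\tX_i,\tZ_i)$ with positions in $a\leq z_1<a+4d$ span
$B_a^+\oplus P_{\{a+d\leq z_1<a+3d\}}\oplus B_{a+4d}^-$. After the swap they form a local symplectic basis for a set of qudits in a vertical strip.
The qudits originally in $\Sigma_a$ now carry the code spanned by the second members of the chosen pairs in $B_a^\pm$. So the new code is a direct sum of
codes on vertical strips. Each summand satisfies the hypothesis of the proposition, with uniform bounds.

Repeat the construction with horizontal cuts in every summand. This time the spaces $B^\pm_a$ already have uniformly bounded supports. We obtain
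a direct sum of Lagrangian subspaces on disjoint blocks of uniformly bounded diameter. One more layer maps each of them onto the span of the standard $Z_i$ of its block.
\end{proof}

As in \cite{Bo,Ha}, a boson which braids nontrivially with some anyon allows us to split off a toric code.

\begin{prop}\label{PExtract}
Let $g,g'\in\Rc$ satisfy $q(g)=0$ and $b(g,g')=1$. Then $S\sim S_1\oplus\TC_{8w}$ for some code $S_1$.
\end{prop}
\begin{proof}
Put $L:=8w$. For a face $f=v+[0,L)^2$ of $L\Zb^2$ the vector $W_f:=\sigma\chi_fg\in S$ is supported within distance $w$ of the boundary of $f$.
For an oriented edge $e$ we define a vector $\tZ_e$ supported in $e^w$, which changes sign with the orientation. Outside the boxes $v+N$,
$v\in L\Zb^2$, it is the restriction of $W_f$, where $f$ lies to the left of $e$. On $v+N$ the four adjacent $W_f$ agree with the vectors
$x_1,\dots,x_4$ formed at the centre $v$. On this box we give the edges leaving $v$ to the east, north, west and south the values
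$0$, $-x_1$, $-x_1-x_2$ and $x_4$. Then $\tZ(\partial f)=W_f$.

We have $\omega(x_1,x_2)=q(g)=0$, and $\omega(x_1,x_3)=\omega(x_2,x_4)=0$ by \eqref{ETrans}. Since $\sum x_i=0$, all $\omega(x_i,x_j)$ vanish.
The supports of different $\tZ_e$ meet only in the boxes $v+N$, so the $\tZ_e$ are mutually orthogonal.

Carry out the same construction for $g'$ and the dual lattice $L\Zb^2+(L/2,L/2)$. Orient the edge dual to $e$ so that the head of $e$
lies to its left, and call its vector $Y_e$. Then $Y(\partial^Tv)\in S$ for every vertex $v$. The supports of $Y_e$ and $\tZ_{e'}$ are disjoint unless
$e=e'$, in which case they cross at the midpoint of $e$. For horizontal as well as vertical $e$, formula \eqref{ECross} at this point gives
$\omega(Y_e,\tZ_e)=b(g,g')=1$.

The $Y_e$ need not be mutually orthogonal. Order the edges and choose a triangular band matrix $\beta_0$ with
$\beta_0-\beta_0^T=-(\omega(Y_e,Y_{e'}))_{e,e'}$. As the vectors $Y(\partial^Tv)$ are mutually orthogonal, the band matrix
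$C:=\partial\beta_0\partial^T$ is symmetric. Its row sums vanish, so
$C=-\sum_{\{u,v\}}C_{uv}(u-v)(u-v)^T$, where vertices are identified with unit vectors. Choose shortest paths $\pi_{uv}$ with
$\partial\pi_{uv}=u-v$, and put
\[\beta:=\beta_0+\sum_{\{u,v\}}C_{uv}\pi_{uv}\pi_{uv}^T,\qquad \tX_e:=Y_e+\tZ(\beta e).\]
Since $\beta-\beta^T=\beta_0-\beta_0^T$, the family $(\tX_e,\tZ_e)$ is a local symplectic system. Moreover $\partial\beta\partial^T=0$. So
$\beta\partial^Tv$ is a finite cycle, hence a combination of boundaries of faces, and $\tX(\partial^Tv)\in S$.

Thus $S$ contains the copy $S_0$ of $\TC_L$ built from $(\tX_e,\tZ_e)$. Let $E$ be the projection \eqref{EProj} of this system. For $s\in S$ the
finite vector $Es$ is orthogonal to $S_0$. It therefore lies in $S_0$, since $\TC_L$ is topological. Hence $S=S_0\oplus(1-E)S$. Swapping the system out yields
$S_1\oplus\TC_L$ with $S_1=(1-E)S\oplus\spn\{\tZ_e\}$. Property \eqref{ETO} survives circuits, and it passes to $S_1$ when we project the generators
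to the first summand.
\end{proof}

\section{On the existence of bosons}\label{SBoson}
To apply Proposition \ref{PExtract} we need a relation of spin zero outside $\Rc^\perp$. Quadratic spaces of rank one or two
over $\Fb$ need not have such a vector. We exclude these cases by cutting a one-dimensional band operator at a point, in the spirit of \cite{Se}.
The operator is the commutation matrix of the truncated generators, which also appears in \cite{Ha,RY2}.

\begin{thm}\label{TSplit}
Suppose that every $x\in\ker\eps$ supported in $\{z_2<0\}$ equals $\sigma h$ for some $h$ supported in a lower half-plane, and that the
analogous statement holds for $\{z_2\geq0\}$ and upper half-planes. Then $(\Rc,q)$ is split.
\end{thm}
\begin{proof}
Consider the alternating band matrix
\[\Xi:=\eps\cd\sigma=-\eps\cu\sigma,\qquad \Xi_{ij}=\omega(s_i,\cd s_j).\]
Its entries vanish unless both generators are located within distance $w$ of the horizontal axis. So $\Xi$ is a band operator over $\Zb$ with
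fibres of bounded dimension, and $\cl\Xi\crr$ has only finitely many nonzero entries. On $U:=\Fb^J$ we define the quadratic form
\[\Phi(h):=\langle h,\cl\Xi\crr h\rangle,\quad\text{with polar form}\quad B(h,k)=\langle h,(\cl\Xi-\Xi\cl)k\rangle.\]
It has finite rank. The space $\Lambda:=\im\cl$ is null and $\Lambda^\perp=\Lambda+U^\perp$, so $U$ is split. Also $U^\perp$ is null, because
$\Phi(h)=B(\cl h,h)$.

We first show that $K:=\ker\Xi$ is split. Let $V_\leftarrow$ and $V_\rightarrow$ consist of the finite vectors $k$ with $\crr\Xi k=0$ and
$\cl\Xi k=0$, respectively. For finite $k$ we have $\Phi(k)=\langle\cl k,\Xi k\rangle=-\langle\crr k,\Xi k\rangle$, so both spaces are null.
They are orthogonal to $K$, since $(\cl\Xi-\Xi\cl)k$ equals $\Xi\crr k$ on the first and $-\Xi\cl k$ on the second.
Conversely, let $h\in K^\perp$. Modulo $U^\perp$ we may take $h$ finite. The Fredholm alternative \eqref{EAlt2} gives a finite $u$ with
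$(\cl\Xi-\Xi\cl)h=\Xi u$. This means that $\cl h+u\in V_\leftarrow$ and $\crr h-u\in V_\rightarrow$. Therefore
\[K^\perp=V_\leftarrow+V_\rightarrow+U^\perp,\qquad (V_\leftarrow+V_\rightarrow)^\perp=K+U^\perp,\]
and $K$ is split by Proposition \ref{PWitt}.

Next we pass from $K$ to its subspace $\Rc$. Let $I_\downarrow\subset K$ consist of all $h$ which are supported in some lower half-plane
and satisfy $\cu\sigma h=0$. Define $I_\uparrow$ symmetrically. For $h\in K$ both $\cd\sigma h$ and $\cu\sigma h$ lie in $\ker\eps$. The hypothesis thus yields
\[K=\Rc+W,\qquad W:=I_\downarrow+I_\uparrow.\]
Let $h\in I_\downarrow$ and $g\in\Rc$, and put $c:=\cu\sigma\cl h=-\cu\sigma\crr h$ and $a:=\cu\sigma\cl g=-\cu\sigma\crr g$. Insert
$\Xi_{ij}=-\omega(s_i,\cu s_j)$ into $\Phi$ and $B$. Because of the support of $h$, the resulting sums over $i$, $j$ and the sites are finite. We get
\[\Phi(h)=\omega(c,c)=0,\qquad B(g,h)=\omega(a,c)+\omega(c,a)=0.\]
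The same holds for $I_\uparrow$. So $W$ is a sum of two null spaces and is orthogonal to $\Rc$. By Proposition \ref{PWitt} its orthogonal complement in $K$, which is
$\Rc+(W\cap W^\perp)$, is split. The space $W\cap W^\perp$ is orthogonal to $K$. It is also null, since for $n=i+i'$ in it, with
$i\in I_\downarrow$ and $i'\in I_\uparrow$, we have $\Phi(n)=B(i,i')=B(i,n)=0$. Hence $(\Rc,\Phi)$ is split.

Finally, let $g\in\Rc$ and form $x_1,x_2$ at the centre $v=(0,-w-1)$. The generators located below $v$ do not enter $\Phi(g)$, so
$\Phi(g)=\omega(x_2,\cd x_1)$. Only the sites in $v+N\subset\{z_2<0\}$ contribute to $\omega(x_2,x_1)$. Thus $\Phi(g)=-q(g)$.
\end{proof}

\section{Limit codes and codes without anyons}\label{SLimit}

\subparagraph{Limit codes}
We transfer the notion of a limit operator \cite{RRS} to codes. Number the qudits and generators at each site.

\begin{defn}
A code $S'$ is a \emph{limit code} of $S$ if there are points $c_n\in\Zb^2$, $|c_n|\to\infty$, such that the translates of the presentation of $S$ by $-c_n$
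eventually agree with a presentation of $S'$ on every finite set.
\end{defn}

A box of given size carries only finitely many patterns. So every sequence tending to infinity has a subsequence which defines a limit code, and
\eqref{ETO} passes to the limit with the same constants. Limit codes of limit codes of $S$ are limit codes of $S$. Translates of vectors and of
circuits also converge along subsequences. In particular, if $S\sim\tilde S$, then every limit code of $S$ is equivalent to a limit code of $\tilde S$.

\begin{prop}\label{PMono}
Every limit code $S'$ of $S$ satisfies $\nu(S')\geq\nu(S)$.
\end{prop}
\begin{proof}
Choose $\nu(S)$ relations with invertible Gram matrix for $b$. Along a subsequence their translates converge to relations of $S'$. The Gram matrix stays the same,
because $b$ can be computed in a box of fixed size around any point.
\end{proof}

\subparagraph{Codes without anyons}
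For the rest of this section we assume that \emph{all limit codes of $S$ have anyon rank zero}. We first show that string operators can be
terminated anywhere.

\begin{prop}\label{PString}
There is a $\varrho\geq4w$ with the following property. Let $x\in\ker\eps$ and $c\in\Zb^2$, and suppose that $\supp x\cap\{c\}^\varrho$ lies within distance $w$
of the horizontal line through $c$. Then the restriction $\varphi$ of $\eps\chi_{\{z_1\geq c_1\}}x$ to $\{c\}^{2w}$ equals $\eps u$ for some $u$ supported in
$\{c\}^\varrho$. The same holds with the coordinates interchanged.
\end{prop}
\begin{proof}
Otherwise take counterexamples with $\varrho\to\infty$, translate $c$ to $0$, and pass to a limit. We obtain a translate or a limit code of $S$, whose operators we again
call $\sigma$ and $\eps$, and an $x\in\ker\eps$ supported in $\{|z_2|\leq w\}$. The finite vector $\varphi=\eps\crr x$ is not the syndrome of a finite vector, since such
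a vector would also serve for almost all the counterexamples. By \eqref{EAlt2} there is a relation $g$ with $\langle g,\varphi\rangle\neq0$.

Put $a:=w+1$ and $y:=\sigma\chi_{\{z_1<a\}}g$. This vector is supported in $\{0<z_1<a+w\}$, so
$\omega(y,x)=\omega(y,\crr x)=\langle g,\varphi\rangle\neq0$. Write $x=\sigma h$. For large $t$, \eqref{ETrans} gives $\omega(y,\sigma\chi_{\{-t\leq z_2<t\}}h)=0$, and hence
\[\omega(y,\sigma\chi_{\{z_2\geq t\}}h)+\omega(y,\sigma\chi_{\{z_2<-t\}}h)\neq0.\]
The two terms depend only on the data in boxes of fixed size around $(a,t)$ and $(a,-t)$. One of them is nonzero for infinitely many $t$. Pass to a limit along the corresponding points.
Both $g$ and $h$ converge to relations of a limit code of $S$, and by \eqref{ECross} the form $b$ does not vanish on this pair. This contradicts our assumption.
The vertical case is symmetric.
\end{proof}

\begin{cor}\label{CLean}
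There is an $r$ such that every $x\in\ker\eps$ equals $\sigma g$ for some $g$ supported in $(\supp x)^r$.
\end{cor}
\begin{proof}
Use the square grid of mesh $4\varrho$. First let $y\in\ker\eps$ be supported within distance $w$ of the grid lines. At the midpoint $c$ of each edge,
Proposition \ref{PString} gives vectors $\varphi_c$ and $u_c$. We take $u_c=0$ if $\varphi_c=0$. If $D$ is a square of the dual grid, then $\eps\chi_Dy$ is the sum of the four
vectors $\pm\varphi_c$ on its sides. So $y_D:=\chi_Dy-\sum\pm u_c$ lies in $\ker\eps$. Each $u_c$ occurs in two squares with opposite signs, whence $y=\sum_Dy_D$.
The $y_D$ have uniformly bounded supports and vanish unless $D$ is within a fixed distance of $\supp y$. By \eqref{ETO} the claim holds for $y$.

For general $x=\sigma g$, let $U$ be the union of the grid squares which meet $\supp x$. Then $y:=x-\sigma\chi_Ug$ is supported in $U^w$ and within distance $w$ of the grid
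lines, so the first case applies.
\end{proof}

We now construct independent local generators. This is a uniform, explicit counterpart of the vanishing of the negative $K$-theory of a field (cf.\ \cite{Pe}).
The partition of the plane with holes at the corners is borrowed from \cite{BPT}.

\begin{thm}\label{TTrivial}
If all limit codes of $S$ have anyon rank zero, then $S$ is trivial.
\end{thm}
\begin{proof}
Put $M:=\ker\eps$, and let $M[U]$ consist of the elements of $M$ supported in $U$. With $r$ from Corollary \ref{CLean}, set $a:=r+2w$ and $L:=100a$. For $c\in L\Zb^2$ we define the hole
$H_c:=\{c\}^{10a}$ and the spaces
\[A_c:=\sum_{i=1}^4M\big[(c+Q_i)^w\setminus H_c\big],\qquad M':=\bigcap_cA_c.\]
Call the squares $T=c+[0,L)^2$ tiles. Let $\Gamma$ be the set of sites which belong to $T^a$ for at least two tiles, and put $M'':=M'\cap M[\Gamma]$.
We describe the three quotients of the chain $M\supset M'\supset M''\supset0$.

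\emph{The holes.} Every combination, finite or not, of generators located outside $H_c^w$ lies in $A_c$, as one sees by grouping the generators into quadrants. By Corollary \ref{CLean},
\begin{equation}\label{EHole}
\text{every $x\in M$ which vanishes on $H_c^a$ lies in $A_c$.}
\end{equation}
So the class of $x$ in $M/A_c$ depends only on its restriction to $H_c^a$. This quotient is spanned by generators located in $H_c^w$, and these lie in $A_{c'}$ for all $c'\neq c$.
Hence $M/M'=\prod_cM/A_c$.

\emph{The tiles.} Let $x\in M'$. For each $c$ write $x=\sum_ix_{c,i}$ as in the definition of $A_c$, and write $x_{c,i}=\sigma g_{c,i}$ as in Corollary \ref{CLean}.
Let $y_{c,i}$ be the image under $\sigma$ of the restriction of $g_{c,i}$ to $H_c^{a+w}$. It agrees with $x_{c,i}$ on $H_c^a$ and vanishes on the other sets $H_{c'}^a$,
so $y_{c,i}\in M'$ by \eqref{EHole}. It is supported in $T^a$, where $T$ is the tile at $c$ in the $i$th quadrant. The remainder $x-\sum y_{c,i}$ vanishes on all $H_c^a$.
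It is therefore a combination of generators located outside all $H_c^w$, which we group into tiles. Altogether $x=\sum_Tx_T$ with $x_T\in M'\cap M[T^a]$.
Here $x_T$ agrees with $x$ on $T\setminus\Gamma$ and vanishes on $T'\setminus\Gamma$ for the other tiles $T'$. So $M'/M''$ is the product of the spaces of restrictions of $M'$ to the sets $T\setminus\Gamma$.

\emph{The walls.} The set $\Gamma\setminus\bigcup_cH_c$ consists of rectangles, the walls, each of which joins two neighbouring holes. Their mutual distances exceed $2w$. A vector $x\in M''$ vanishes
on the holes, so its restriction $x_e$ to a wall $e$ lies in $M$. We claim that $x_e\in M'$.

By \eqref{EHole} only the two holes adjacent to $e$ matter. Suppose that $e$ is the wall to the north of $H_0$; the other cases are analogous. Write $x=x_1+\dots+x_4$ with
$x_i\in M[Q_i^w\setminus H_0]$. Outside $\Gamma$ the sets $Q_i^w$ are disjoint, so all $x_i$ are supported in $\Gamma$. Thus, inside $\{0\}^{L/2}$, the vector $x_1$ is supported in the northern and
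eastern walls, where $|z_1-z_2|\geq9a$. Write $x_1=\sigma g$ as in Corollary \ref{CLean}, and put $\Delta:=\{z_2>z_1\}$ and $x_1':=\sigma\chi_\Delta g$. This vector differs from
$\chi_\Delta x_1$ only at sites which satisfy $|z_1-z_2|\leq2w$ and are within distance $a$ of $\supp x_1$. Such sites lie in $Q_1$ and outside $\{0\}^{L/4}$. Hence
$x_1'\in M[Q_1^w\setminus H_0]$, and $x_1'=\chi_ex_1$ on $H_0^a$. Treat $x_2$ in the same way, using the other diagonal. As $x_3$ and $x_4$ vanish on $e$, we get $x_e=x_1'+x_2'$ on $H_0^a$.
So $x_e\in A_0$ by \eqref{EHole}, which proves the claim. Consequently $M''=\prod_e(M'\cap M[e])$.

Choose a basis in each factor of the three products. Represent its members by generators near the hole, by vectors in $M'\cap M[T^a]$, and by vectors in $M'\cap M[e]$, respectively.
This gives a located family $(\tZ_i)$ in $S$ with uniformly bounded supports. Every $x\in M$ has a unique expansion $x=\sum_i\kappa_i(x)\tZ_i$, found by successively subtracting the parts
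belonging to holes, tiles and walls. Each of the three steps is local, so $\kappa_i(x)$ depends only on $x$ in a box of fixed size around the position of $i$. In particular $S=\spn\{\tZ_i\}$.
Extending $\kappa_i$ to all vectors on that box, we obtain $Y_i$ supported there with $\omega(Y_i,\tZ_j)=\delta_{ij}$. Order the indices and put
\[\tX_i:=Y_i+\sum_{j<i}\omega(Y_i,Y_j)\tZ_j.\]
Then $(\tX_i,\tZ_i)$ is a local symplectic system. For finite $x\in P$ the vector $x-\sum_i\omega(x,\tZ_i)\tX_i$ is orthogonal to $S$ and hence lies in $S$. So the system spans all finite vectors, and
Proposition \ref{PQCA} applies.
\end{proof}

\section{Topological codes and stacks of toric codes}\label{SMain}
We begin with an example which shows that some condition beyond \eqref{ETO} is needed.

\begin{ex}\label{EHalf}
Define $S$ like $\TC$, but on the subcomplex of the square lattice with vertices in $\{z_2\geq0\}$ (a toric code with boundary \cite{BK}).
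Property \eqref{ETO} holds, even with $\ell'-\ell$ bounded. The only relations are the multiples of the sum of all vertex generators, so $\nu(S)=0$. However, $\TC$ is a limit code of $S$.
Every limit code of a code equivalent to $\TC^{\oplus k}$ has the same anyon rank $2k$ as that code. Hence $S$ is not equivalent to any $\TC^{\oplus k}$.
\end{ex}

Condition \textit{(iii)} below is the condition of Bravyi and Haah \cite{BH} that neutral clusters of excitations can be created locally, with connected sets in place of cubes.

\begin{thm}\label{TMain}
For a topological stabilizer code $S$ on $\Zb^2$ of prime qudit dimension, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $S\sim\TC^{\oplus k}$ for some $k\geq0$.
\item[(ii)] $S\oplus\tilde S\sim\TC^{\oplus k}$ for some code $\tilde S$ and some $k\geq0$.
\item[(iii)] There is an $r$ such that, for every connected set $\Omega\subset\Zb^2$, every finite $x$ with $\supp\eps x\subset\Omega$ is congruent modulo $S$ to a vector supported in $\Omega^r$.
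\item[(iv)] $\nu(S')=\nu(S)$ for every limit code $S'$ of $S$.
\end{enumerate}
The number $k$ in (i) is then equal to $\nu(S)/2$.
\end{thm}
\begin{proof}
The implication $\textit{(i)}\Rightarrow\textit{(ii)}$ is clear, and the last assertion follows from Proposition \ref{PSpin}.

$\textit{(ii)}\Rightarrow\textit{(iii)}$. The toric code satisfies \textit{(iii)}. Indeed, if the boundary of a finite $1$-chain is supported in a connected set $\Omega$, then it is also the boundary of a finite
chain in $\Omega$, and the difference is a combination of boundaries of faces. The same argument applies on the dual lattice. Ancillas satisfy \textit{(iii)} as well. A circuit or a change of presentation
enlarges supports only by a bounded amount, and neighbourhoods of connected sets are connected. So \textit{(iii)} is invariant under $\sim$. It clearly passes to direct sums and direct summands.

$\textit{(iii)}\Rightarrow\textit{(iv)}$. By \eqref{EAlt1}, applied to $\sigma(1-\chi_\Omega)$, condition \textit{(iii)} implies for connected $\Omega$ that
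\begin{equation}\label{EDualN}
\text{every $y\in\ker\eps$ which vanishes on $\Omega^r$ equals $\sigma h$ for some $h$ which vanishes on $\Omega$.}
\end{equation}
Let $S'$ be a limit code, $\Omega:=\{0\}^{2w}$ and $U:=\Omega^{r+w}$. After a translation of $S$, the two presentations agree on $U^w$. For a relation $g'$ of $S'$ the vector
$\sigma\chi_Ug'$ vanishes on $\Omega^r$. With $h$ from \eqref{EDualN}, the vector $\chi_Ug'-h$ is a relation of $S$ which agrees with $g'$ on $\Omega$. Every Gram matrix of relations of $S'$
therefore occurs for $S$, and $\nu(S')\leq\nu(S)$. Proposition \ref{PMono} gives equality.

Before turning to $\textit{(iv)}\Rightarrow\textit{(i)}$, we prove a special case:
\begin{equation}\label{EClaim}
\text{if $S$ satisfies \textit{(iv)} and $(\Rc,q)$ is split, then $S$ satisfies \textit{(i)}.}
\end{equation}
Note first that $\TC_{8w}\sim\TC$ for every $w\geq1$. Indeed, Proposition \ref{PExtract} gives $\TC\sim S_1\oplus\TC_{8w}$. All limit codes of $S_1$ have anyon rank $2-2=0$, so $S_1$ is trivial by Theorem \ref{TTrivial}.

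Now use induction on $\nu(S)$. The case $\nu(S)=0$ is Theorem \ref{TTrivial}. If $\nu(S)>0$, then the split space $\Rc$ contains a vector of spin zero outside $\Rc^\perp$.
Proposition \ref{PExtract} gives $S\sim S_1\oplus\TC$. Each limit code of $S_1$, summed with $\TC$, is equivalent to a limit code of $S$. So $S_1$ and all its limit codes have anyon rank $\nu(S)-2$.
The space of relations of $S_1\oplus\TC$ is similar to $\Rc$ and hence split. The relations of $S_1$ form the orthogonal complement of those of $\TC$, which are a sum of two null lines.
By Proposition \ref{PWitt} they form a split space, and the induction hypothesis applies to $S_1$. This proves \eqref{EClaim}.

$\textit{(iv)}\Rightarrow\textit{(i)}$. Let $\bar S$ be the image of $S$ under $X_i\mapsto X_i$, $Z_i\mapsto-Z_i$. This map reverses the sign of $\omega$, so the relations of $\bar S$ form the space $(\Rc,-q)$.
The space of relations of $S\oplus\bar S$ is split, because its diagonal is null. The limit codes of $S\oplus\bar S$ are of the form $S'\oplus\bar S'$, so $S\oplus\bar S$ satisfies \textit{(iv)}. By \eqref{EClaim} it satisfies \textit{(i)}.
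Thus $S$ satisfies \textit{(ii)}, and therefore \textit{(iii)} and \eqref{EDualN}. Taking half-planes for $\Omega$ in \eqref{EDualN}, we obtain the hypothesis of Theorem \ref{TSplit}. Hence $(\Rc,q)$ is split, and \eqref{EClaim} applies to $S$ itself.
\end{proof}

A code is \emph{repetitive} if, for every finite pattern in its presentation, there is an $R$ such that a translate of the pattern occurs in every box of radius $R$. This includes periodic codes, codes defined by
primitive substitutions, and quasiperiodic codes of Sturmian type.

\begin{cor}\label{CRep}
\begin{enumerate}
\item Every repetitive topological code is equivalent to $\TC^{\oplus k}$ for a unique $k$.
\item Every topological code has a limit code which is equivalent to some $\TC^{\oplus k}$.
\end{enumerate}
\end{cor}
\begin{proof}
A repetitive code $S$ is a limit code of each of its limit codes $S'$. Proposition \ref{PMono} gives $\nu(S)\leq\nu(S')\leq\nu(S)$, which is \textit{(iv)}.

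For an arbitrary code the anyon ranks of the limit codes are bounded, by Proposition \ref{PSpin}. A limit code of maximal anyon rank satisfies \textit{(iv)}, because its own limit codes
are limit codes of $S$ and cannot have smaller rank.
\end{proof}

\begin{rem}
The first statement also covers repetitive codes on Delone sets of finite local complexity, such as the vertex set of a Penrose tiling. Round the positions to $\Zb^2$. Every limit code then has a limit code
which is the original one with another rounding, and bounded displacements do not change $\nu$ by Proposition \ref{PSpin}. So \textit{(iv)} holds.
\end{rem}

\begin{rem}
For periodic codes the circuit in \cite{Ha} is itself periodic, which we do not claim here. Our proof also gives no explicit bound on the depth, since Proposition \ref{PString} rests on compactness.
Composite qudit dimensions are not covered; further anyon theories occur there even for periodic codes.
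\end{rem}

\end{document}
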